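# On the ideal glass phase and the close packing of hard spheres on a random graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the mean field hard sphere model with random shifts that Mézard, Parisi, Tarzia and Zamponi treated by the cavity method. We prove that it has an ideal glass phase in every dimension: the liquid entropy ceases to be exact strictly before packings cease to exist. At large connectivity we locate both transitions up to an additive constant in the natural scaling variable, and we determine the order of their distance. We prove that the delta approximation bounds the Kauzmann point from above. In one dimension we compute the mean number of clusters exactly, and we determine the close packing point with an error that vanishes at large connectivity.

## I. Introduction

In the mean field theory of hard spheres, an amorphous system meets two thermodynamic singularities under compression [3]. At the Kauzmann diameter $D_{\rm K}$ its entropy departs from that of the liquid. At the glass close packing diameter $D_{\rm GCP}$ the last packings disappear. The ideal glass lies in between.

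Mari, Krzakala and Kurchan [2] proposed to test this picture by letting spheres interact along a random graph. Mézard, Parisi, Tarzia and Zamponi [1] wrote the cavity equations of a generalized model. They estimated $D_{\rm K}$ and $D_{\rm GCP}$ with a Gaussian and a "delta" approximation, and found that both estimates lie above their numerical solution. They also conjectured general formulas for the delta approximation in one dimension. The phase diagram, and the status of the approximations as bounds, were left without proof.

Later work on hard spheres with random shifts, or in high dimension, also uses non-rigorous methods [4,5]. For discrete variables there are now theorems on condensation [6,7] and on the Mézard–Parisi formula [8], but they do not cover continuous variables with hard cores. The closest rigorous result that we know is due to Dani, Moore and Olson [9]. They bound the threshold of graph coloring with random permutations on the edges, a discrete analogue of the model, within an additive constant.

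Here we prove the existence of the glass phase and locate its boundaries for the continuous model. Several tools are borrowed:

- the second moment method [9,10], and its application to clusters instead of solutions [11];
- the comparison with a planted ensemble [12];
- the combination of concentration with a local repair, known for the chromatic number [13].

The main new steps use the continuity of the positions. Defects can be removed by a slowly varying deformation, and a typical liquid configuration can be inflated by a finite amount. In one dimension, clusters can be sampled through their contacts.

## II. Definitions

### A. The model

There are $N$ variables $x_i\in\mathbb T^d=(\mathbb R/\mathbb Z)^d$ and $M=Nz/p$ boxes, with $z\ge3$ and $p\ge2$. Each variable has $z$ half-links and each box has $p$ slots. A uniformly random bijection joins half-links to slots.

Each slot carries an independent uniform shift $s_{ai}\in\mathbb T^d$, and variable $i$ appears in box $a$ at $\omega_{ai}=x_i+s_{ai}$. The shifts were proposed in [1] to exclude crystals; they give the model described by the translation invariant cavity solution.

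A box is *valid* if its $p$ points are at mutual distance at least $D$. A *packing* is an $x$ for which all boxes are valid, and $Z_N(D)$ is the volume of the set of packings.

We call this the pairing ensemble. The theorems concern the simple ensemble, obtained by conditioning on no variable appearing twice in a box. We use the following standard facts [14].

- The conditioning event has probability bounded away from zero.
- With high probability (w.h.p.) the graph is connected and has $o(N)$ cycles of any bounded length.
- For each $\gamma>0$ there is $\alpha>0$ such that w.h.p. every set of $k\le\alpha N$ nodes spans at most $(1+\gamma)k$ links. We call this *sparsity*.

Let $V_d(r)$ be the volume of a ball of radius $r$, and let $B$ be the ball of radius $D$ about the origin. We write
$$V=V_d(D),\qquad n=z(p-1),\qquad \lambda=nV/2 .$$
The volume of the valid configurations of one box is $Z_p^0=1-\binom p2V+O(V^2)$. The liquid, or replica symmetric, entropy is $S_{\rm RS}=(z/p)\log Z_p^0$.

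In the *planted* law $P$, the box configurations $\omega_a$ are independent and uniform among the valid ones. For every fixed graph, averaging over the shifts gives
$$\mathbb E\int_{\rm packings}F(\omega)\,dx=e^{NS_{\rm RS}}\,\mathbb E_PF. \tag{1}$$

### B. The transition points

Let $D_0$ be the supremum of the $D<1/p$ with $2(p-1)V_d(D)<1$. We work on $(0,D_0)$.

Let $S_N(D)\in[-\infty,0]$ be the smallest median of $N^{-1}\log Z_N(D)$. It is non-increasing in $D$, so by Helly's theorem every sequence of sizes has a subsequence along which $S_N$ converges pointwise. We fix any such subsequence and call the limit $S$. None of our bounds depends on this choice.

By (1), $S\le S_{\rm RS}$. We define
$$D_{\rm K}=\sup\{D:S(D)=S_{\rm RS}(D)\},\qquad D_{\rm GCP}=\sup\{D:S(D)>-\infty\},$$
and write $\lambda_{\rm K},\lambda_{\rm GCP}$ for the corresponding values of $\lambda$. Section III shows that $S$ is the typical entropy and that $D_{\rm GCP}$ is a sharp threshold for the existence of packings.

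### C. Results

**Theorem 1.** For all $d,p,z$ one has $D_{\rm K}>0$. If $D_{\rm K}<D_0$, then $D_{\rm K}<D_{\rm GCP}$. Moreover, $S(D)<S_{\rm RS}(D)$ whenever the equilibrium complexity of the delta approximation is negative.

**Theorem 2.** Fix $d$ and $p$, and put $L_n=\log n+(d-1)\log\log n$. There are $c,C>0$ such that, for all large $z$, one has $S=S_{\rm RS}$ whenever $\lambda\le L_n-C$, and
$$L_n-C\le\lambda_{\rm K},\qquad \lambda_{\rm K}+c\le\lambda_{\rm GCP}\le L_n+2d .$$

**Theorem 3.** Let $d=1$, so that $\lambda=nD$. For all $p$ and $z$,
$$D_{\rm K}\le\frac1p\Big[1-e^{-\frac p{n-p}\sum_{q=2}^n\frac1q}\Big],\qquad D_{\rm GCP}\le\frac1p\Big[1-n^{-\frac p{n-p}}\Big]. \tag{2}$$
As $z\to\infty$ at fixed $p$,
$$nD_{\rm GCP}=\log n+o(1),\qquad nD_{\rm K}\le\log n-(1-\gamma_E)+o(1), \tag{3}$$
where $\gamma_E$ is Euler's constant.

The right hand sides of (2) are the expressions conjectured in [1] for the delta approximation.

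## III. The stability of the entropy under local changes

For a set $F$ of boxes, let $Z^F(D)$ be the volume obtained by ignoring the boxes of $F$. Moving each sphere by at most $\delta/2$ changes distances by at most $\delta$. Therefore, if some $x$ is valid outside $F$ at diameter $D$,
$$Z^F(D-\delta)\ge V_d(\delta/2)^N. \tag{4}$$

**Lemma 1 (repair).** Given $D<D_0$ and $\delta,\eta>0$, there is $\varepsilon>0$ such that w.h.p. the simple graph has the following property. For all shifts and all $F$ with $|F|\le\varepsilon N$,
$$Z_N(D-\delta)\ge e^{-\eta N}Z^F(D).$$

*Proof.* Put $R=\lceil\sqrt d/\delta\rceil$ and $L=(2R+1)(p+1)$. Let $U_0$ consist of $F$ and its variables, and start from $U=U_0$. Suppose that a path of at most $2R+1$ links has distinct ends in $U$ and a non-empty interior outside $U$. Add that interior to $U$, together with the variables of the new boxes, and repeat.

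Each step adds at most $L$ nodes and increases (links minus nodes) by at least one. After $t$ steps, sparsity with $\gamma=1/(2L)$ gives $t-|U_0|\le\gamma(|U_0|+Lt)$, hence $t\le3|U_0|$. For small $\varepsilon$ the process therefore stops with $|U|\le(3L+1)(p+1)\varepsilon N$.

We first place the variables of $U$ anew. Every non-empty set $U'$ of these variables has a member that shares at most two boxes with other members. Otherwise $U'$ and the boxes containing at least two of its members would span at least $6/5$ links per node, contrary to sparsity. So the variables of $U$ can be inserted in an order in which each must avoid at most $2(p-1)$ balls. The placements $y$ that make all boxes of $U$ valid thus have volume at least $b^{|U|}$, where $b=1-2(p-1)V>0$.

Next fix $x_U$ so that its slice of the set measured by $Z^F(D)$ has volume at least $Z^F(D)$. For each variable $i\in U$, represent $y_i-x_i$ by a vector $u_i$ of length at most $\sqrt d/2$.

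A node $v\notin U$ at distance $r\le R$ from $U$ has a unique nearest node $i\in U$, which is a variable. Set $u_v=(1-r/R)u_i$, and set $u_v=0$ at larger distances. By the stopping rule, a box outside $U$ and any of its variables have the same nearest node if both are within distance $R$. Their displacements therefore differ by at most $\sqrt d/(2R)\le\delta/2$.

Translation by $u$ thus maps the slice into packings of diameter $D-\delta$. Integrating over $y$ gives $Z_N(D-\delta)\ge b^{|U|}Z^F(D)$. ∎

**Lemma 2.** Suppose that $\mathbb P(Z_N(D)\ge e^{N\sigma})\ge e^{-o(N)}$ in either ensemble. Then w.h.p. $Z_N(D-\delta)\ge e^{N(\sigma-\eta)}$, for all fixed $\delta,\eta>0$. In particular, if packings exist at $D$ with probability $e^{-o(N)}$, then $D\le D_{\rm GCP}$.

*Proof.* In the pairing ensemble, let $Y$ be the least number of boxes that must be modified to reach an instance with $Z_N(D)\ge e^{N\sigma}$. A transposition of the bijection, or a change of one shift, changes $Y$ by at most two. Azuma's inequality gives $\mathbb P(|Y-\mathbb EY|\ge tN)\le2e^{-ct^2N}$.

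Since $\mathbb P(Y=0)\ge e^{-o(N)}$, it follows that $Y=o(N)$ w.h.p. Apply Lemma 1 to the modified boxes. The last assertion follows from (4). ∎

Applying the lemma on both sides of $D$ shows that $N^{-1}\log Z_N(D)\to S(D)$ in probability at every continuity point of $S$. It also shows that w.h.p. packings exist below $D_{\rm GCP}$ and do not exist above it.

## IV. The liquid phase

We compute moments in the pairing ensemble. We write KL for relative entropy and kl for its Bernoulli version. For a probability density $\rho$ on $\mathbb T^d$ we put $K=\int\rho\log\rho$. Norms without an index are $L^2$ norms.

### A. Three estimates

**Lemma 3.** Give the half-links types from a fixed finite set, with empirical law $\nu$. Let $w\ge0$ be a function of the $p$ types in a box. For every probability law $\nu'$,
$$\mathbb E\prod_aw(\text{types in }a)\le N^{O(1)}e^{Nz\,{\rm KL}(\nu\|\nu')}\Big(\int w\,d\nu'^{\otimes p}\Big)^M .$$

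*Proof.* Fill the slots with independent types of law $\nu'$. The empirical law equals $\nu$ with probability at least $N^{-O(1)}e^{-Nz\,{\rm KL}(\nu\|\nu')}$. Conditionally on this event, the arrangement is that of the pairing ensemble. ∎

**Lemma 4.** For real $f\in L^2(\mathbb T^d)$, put $\sigma_f=\|f*(\rho-1)\|/\|f\|\le1$ and $v=\|f\|_1^2/\|f\|^2$. Then
$$K\ge\sigma_f\Big(\log\frac{\sigma_f}v-1\Big),\qquad K\ge\frac{\sigma_f^2}{2\sigma_0}\log\Big(1+\frac{\sigma_0}v\Big)\quad\text{if }\sigma_f\le\sigma_0. \tag{5}$$
For $f=1_B$ write $\sigma=\sigma_f$, and put $\Lambda=\log(1/V)+d\log\log(1/V)$. For small $V$,
$$K\ge(\Lambda-C_1)\sigma^2, \tag{6}$$
where $C_1$ depends only on $d$.

*Proof.* We use the Gibbs inequality $\int\rho\psi\le K+\log\int e^\psi$. Let $\tilde f(u)=f(-u)$ and
$$\psi=\frac{\tilde f*f*(\rho-1)}{\|f\|\,\|f*(\rho-1)\|}.$$
Then $\int\psi=0$, $|\psi|\le1$, $\|\psi\|^2\le v$ and $\int\rho\psi=\sigma_f$. Hence $t\sigma_f\le K+v(e^t-1-t)$ for $t\ge0$.

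Optimizing over $t$ gives $K\ge vH(\sigma_f/v)$, where $H(r)=(1+r)\log(1+r)-r$. Now (5) follows from $H(r)\ge r(\log r-1)$, from $H(r)\ge\frac r2\log(1+r)$, and from concavity of the logarithm.

If $\sigma\le1/4$, then (5) with $\sigma_0=1/4$ and $v=V$ implies (6). Otherwise consider $\Gamma=1_B*1_B$. This function is convex in $|u|$, so $\Gamma(u)\le V(1-|u|/2D)_+$. Also $\int\rho\,(\Gamma*\rho)/V=\sigma^2+V$. The Gibbs and Jensen inequalities give
$$\Lambda\sigma^2-K\le\log\int e^{\Lambda\Gamma/V}\le\log\big(1+2^dd!\,Ve^\Lambda\Lambda^{-d}\big)\le\log(1+2^dd!).$$
Since $\sigma^2\ge1/16$, this proves (6). ∎

The third estimate concerns a real function $F$ on $(\mathbb T^d)^p$ that is invariant under common translations. For signed measures $\mu_i$, set
$$\langle F;\mu_1,\dots,\mu_p\rangle=\iint F(\omega)F(\omega+u)\,d\omega\prod_i\mu_i(du_i)=\sum_k|\hat F(k)|^2\prod_i\hat\mu_i(k_i).$$
Only frequencies with $\sum_ik_i=0$ contribute, so every contributing $k\ne0$ has at least two non-zero entries. By Pinsker's inequality, $|\hat\rho(k_i)|\le\min(1,\sqrt{2K})$ for $k_i\neq0$.

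Suppose that $F=1+\sum_{i<j}f(\omega_i-\omega_j)+R$, where $f$ is even and $f,R$ have mean zero. The pair terms have disjoint Fourier supports, so
$$\langle F;\rho,\dots,\rho\rangle\le1+\binom p2\|f*\rho\|^2+2K\|R\|\,(2p\|f\|+\|R\|). \tag{7}$$

### B. The second moment

Let $W$ be the uniform density on the valid configurations of a box, and let $w(u)=\int W(\omega)W(\omega+u)\,d\omega$. Writing $u$ for the difference of two packings,
$$\mathbb EZ_N^2/(\mathbb EZ_N)^2=\int du\;\mathbb E\prod_aw(u_{\partial a}).$$

Divide the torus into small cubes. Since $w$ is continuous, its maximum on a product of cubes exceeds its average there by an amount that vanishes with the mesh. There are polynomially many empirical densities $\rho$ of the $u_i$, and each has probability at most $e^{-NK}$. Apply Lemma 3 with $\nu'=\nu$, use $\log x\le x-1$, and let the mesh tend to zero. The exponential rate of the ratio is then at most $\sup_\rho\Phi$, where
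$$\Phi=-K+\frac zp\big(\langle W;\rho,\dots,\rho\rangle-1\big).$$

Two given pairs in a box overlap simultaneously on a set of volume $V^2$. So (7) applies to $W$ with $f=V-1_B$ and $\|R\|=O(V)$. With (6) we get
$$\Phi\le-K+\lambda\sigma^2+O(\lambda\sqrt V)K\le-K\Big[1-\frac\lambda{\Lambda-C_1}-O(\lambda\sqrt V)\Big].$$
This is non-positive if $V$ is small and $\lambda\le\Lambda-C_1-1$.

In that range, the Paley–Zygmund inequality gives $Z_N\ge\frac12e^{NS_{\rm RS}}$ with probability $e^{-o(N)}$. By Lemma 2 and the continuity of $S_{\rm RS}$, we have $S=S_{\rm RS}$ in the interior of the range.

For fixed $z$ the range contains all small $D$, so $D_{\rm K}>0$. For $z\to\infty$ and $\lambda\sim\log n$, one has $\Lambda=L_n-\log2+o(1)$. Since $\lambda-\Lambda$ increases with $D$, this proves the lower bound in Theorem 2.

### C. The absence of packings

Take $\lambda=L_n+2d$ and $\delta=2D/\lambda$. As $z\to\infty$,
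$$S_{\rm RS}(D-\delta)\le-\lambda+2d+o(1)=-L_n+o(1),$$
$$\log V_d(\delta/2)=-L_n+\log2+o(1).$$
By (4), with $F$ empty, and Markov's inequality, w.h.p. there is no packing at $D$. Hence $\lambda_{\rm GCP}\le L_n+2d$.

## V. The glass phase

We now show that packings survive a finite distance beyond every liquid point. Define
$$g_0=\min\Big\{\frac D{2d},\frac{DZ_p^0}{6p^2d\,nV}\Big\},\qquad \delta(D)=\min\Big\{\frac{g_0}{3pd},\frac{1/p-D}p\Big\}.$$

**Proposition 5.** If $S(D)=S_{\rm RS}(D)$, then $D_{\rm GCP}\ge\min\{D+\delta(D),D_0\}$.

### A. Gaps along cycles

Let $g_a$ be the smallest distance in box $a$, minus $D$. Under $P$ the $g_a$ are independent. A union bound over pairs gives
$$\mathbb E_Pe^{-g_a/g_0}\le\frac{\binom p2}{Z_p^0}\,\frac{dV}D\int_0^\infty\Big(1+\frac g D\Big)^{d-1}e^{-g/g_0}dg\le\frac{p^2dVg_0}{DZ_p^0}\le\frac1{6n}.$$

Call a path through $L$ boxes *bad* if their mean gap is below $g_0$. There are at most $Nn^L$ paths through $L$ boxes, and each is bad with probability at most $(e/6n)^L\le(2n)^{-L}$. The probability of finding $k$ bad paths with no box in common is therefore at most $(eN2^{-L}/k)^k$.

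Given $\varepsilon>0$, put $k=\lceil\varepsilon N/2L\rceil$ and choose $L$ so large that this probability is at most $e^{-k}$. By (1), w.h.p. the packings with $k$ such paths have volume at most $e^{NS_{\rm RS}-k/2}$. On the other hand, $Z_N(D)\ge e^{NS_{\rm RS}-o(N)}$ with probability at least $1/2$. So with probability $1/2-o(1)$ some packing $x$ has fewer than $k$ disjoint bad paths.

Let $F$ contain the boxes of a maximal disjoint family of bad paths, and one box from each cycle with fewer than $L$ boxes. Then $|F|\le\varepsilon N$. Averaging over windows of $L$ consecutive boxes shows that every cycle avoiding $F$ has mean gap at least $g_0$.

### B. Inflation

Write $\delta=\delta(D)$. We first inflate a single box. In each coordinate, cut the circle at the largest spacing between the $p$ points, which is at least $1/p$. Increase every other spacing $t$ by $\delta\min(t/D,1)$. This defines displacements $v_{ai}\in[0,p\delta]^d$.

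Since $D+p\delta\le1/p$, a coordinate distance $t$ between two points becomes at least $\min\{(1+\delta/D)t,\,D+\delta\}$. All distances in the box thus become at least $D+\delta$. They also remain at least $D+g_a-p\sqrt d\,\delta$. Hence they are at least $D+\delta+h_a$, where
$$h_a=\big(g_a-(p\sqrt d+1)\delta\big)_+ .$$

To inflate all boxes outside $F$ together, it suffices to find vectors $u_i$ and $c_a$ such that
$$|u_i^\mu-c_a^\mu-v_{ai}^\mu|\le\frac{h_a}{2\sqrt d}$$
on every link of these boxes and in every coordinate $\mu$. For each $\mu$ this is a system of difference constraints. Such a system is solvable if and only if its weighted directed graph has no negative cycle.

Going back and forth on one link has weight $h_a/\sqrt d\ge0$. On any other cycle, box $a$ contributes at least
$$\frac{h_a}{\sqrt d}-p\delta\ge\frac{g_a-(2p\sqrt d+1)\delta}{\sqrt d}\ge\frac{g_a-g_0}{\sqrt d},$$
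and these contributions have a non-negative sum. So a solution exists, and $x+u$ is valid outside $F$ at diameter $D+\delta$.

Since $\varepsilon$ was arbitrary, (4) and Lemma 1 give packings at any smaller diameter below $D_0$, with probability $1/2-o(1)$. Lemma 2 completes the proof of Proposition 5. ∎

The function $\delta(D)$ is continuous and positive. Letting $D$ tend to $D_{\rm K}$ through liquid points proves the strict inequality in Theorem 1. At large $z$, Section IV gives $\lambda_{\rm K}\sim\log n$, so $\delta(D_{\rm K})$ is of order $D_{\rm K}/\lambda_{\rm K}$. Thus $\lambda_{\rm GCP}-\lambda_{\rm K}\ge c$, which completes Theorem 2.

## VI. The delta approximation

### A. Results for any dimension

Let $v_i$ be the void space of variable $i$, namely the volume available to it when all other variables are fixed. The planted law of the neighbors of $i$ is the measure used in [1], reweighted by $v_i$. The replicated entropy and the equilibrium complexity of the delta approximation are therefore
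$$S_{\rm del}(m)=S_{\rm RS}+\log\mathbb E_Pv^{m-1},\qquad \Sigma_{eq}=S_{\rm RS}-\mathbb E_P\log v .$$

**Proposition 6.** For $0<m<1$,
$$S(D)\le\frac{(p-1)S_{\rm RS}+S_{\rm del}(m)}{p-1+m}.$$

*Proof.* Let $\langle\cdot\rangle$ denote the uniform average over packings. Conditioning reduces entropy, so the chain rule gives $\log Z_N\ge\sum_i\langle\log v_i\rangle$. With $t=(1-m)/p$, Jensen's inequality yields
$$Z_N^{1-t}\le\int_{\rm packings}\prod_iv_i^{-t}\,dx .$$
This is a continuous counterpart of the weighted count in [9].

We use Finner's inequality [15]. It states that if each of a family of independent variables enters at most $p$ of the functions $F_i\ge0$, then $\mathbb E\prod F_i\le\prod(\mathbb EF_i^p)^{1/p}$. Each box enters $p$ of the $v_i$, so (1) gives
$$\mathbb EZ_N^{1-t}\le e^{NS_{\rm RS}}\big(\mathbb E_Pv^{m-1}\big)^{N/p}.$$
Markov's inequality finishes the proof. ∎

If $\Sigma_{eq}<0$, then $S_{\rm del}(m)<mS_{\rm RS}$ for $m$ slightly below one, and hence $S<S_{\rm RS}$. This completes Theorem 1.

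### B. One dimension: the Kauzmann point

For $d=1$ the spheres are rods and $Z_p^0=(1-pD)^{p-1}$. Under $P$, the $p$ gaps of a box are uniform on the simplex of total length $1-pD$.

A variable can therefore move by more than $r$ to the left and more than $r'$ to the right with probability $[1-(r+r')/(1-pD)]_+^n$. The hole that contains it has length $h\le v$, and $h/(1-pD)$ has the law ${\rm Beta}(2,n-1)$. Replacing $v$ by $h$ gives, for $m<1$,
$$S_{\rm del}(m)\le\log\frac{\Gamma(n+1)\Gamma(m+1)}{\Gamma(n+m)}+\Big(m-1+\frac np\Big)\log(1-pD),$$
where $\Gamma$ is now Euler's function. Likewise,
$$\Sigma_{eq}\le\sum_{q=2}^n\frac1q+\Big(\frac np-1\Big)\log(1-pD).$$
The right hand sides are the one-hole expressions of [1], derived there for $p=2,3$; they yield the formulas conjectured there for general $p$. The bounds on $D_{\rm K}$ in (2) and (3) follow.

### C. One dimension: the number of clusters

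A *cluster* is a connected component of the set of packings. A *contact tree* assigns to every $i\ne1$ a pair $(a,j)$, where $i$ and $j\ne i$ belong to box $a$. We require that no pair is used twice and that iterating $i\mapsto j$ always leads to $1$. The number $A(G)$ of contact trees of a graph $G$ is at most $n^{N-1}$.

**Proposition 7.** On a connected simple graph, the mean number of clusters is exactly
$$A(G)\,(1-pD)^{Nn/p-N+1}.$$

*Proof.* Fix $x_1=0$. A cluster lifts to a bounded polytope defined by inequalities $x_i-x_j+c_{aij}\ge D$. It is closed under coordinatewise minima, so it has a least element.

At that element, a chain of contacts on the left leads from each $i$ to $1$. Otherwise, the variables reachable from $i$ could all be moved to the left. So the least element solves the equations $\omega_{ai}-\omega_{aj}=D$ of some contact tree. Conversely, a packing that solves these equations is the least element of its cluster. Almost surely it has no further contact, so the tree is unique.

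For a given tree, the equations determine $x$ from the differences of shifts along the contacts. A box with $k_a$ contacts then contains $p-k_a$ rigid blocks of total length $pD$, at independent uniform positions. They do not overlap with probability $(1-pD)^{p-1-k_a}$. Multiply over the boxes and use $\sum_ak_a=N-1$. ∎

Markov's inequality now gives the bound on $D_{\rm GCP}$ in (2), and hence $nD_{\rm GCP}\le\log n+o(1)$.

For $p=2$, $A(G)$ is the number of spanning trees. The polytope decomposition and its relation to spanning trees are known in that case from periodic timetabling [16].

## VII. Close packing in one dimension

It remains to prove the lower bound on $D_{\rm GCP}$ in (3). Fix $p$ and $\kappa>0$, and set
$$nD=\log n-\kappa,\qquad \ell=\kappa/(4n).$$
We show that, for large $z$, packings exist with probability $e^{-o(N)}$ in the pairing ensemble. By Lemma 2 this suffices. Below, $o(1)$ and $O(\cdot)$ refer to $z\to\infty$, while $o(N)$ is taken at fixed $z$.

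### A. Packings with one near contact per rod

Call a slot *tight* if the gap on its left is at most $\ell$. Let $\Omega$ be the set of packings in which each variable has exactly one tight slot and each box has at most one. Write $X={\rm vol}\,\Omega$.

Let $A_0$ be the set of valid box configurations with no tight slot, and $A_i$ the set in which only slot $i$ is tight. Their volumes are
$$a_0=(1-pD-p\ell)^{p-1},\qquad a_1=(p-1)\ell\,(1+O(D)).$$

Mark one half-link of each variable. The marks fall in distinct boxes with probability
$$q_N=\binom MNp^N\Big/\binom{Nz}N\ge\Big(1-\frac{p-1}{z-1}\Big)^N.$$
For large $z$, therefore,
$$\mathbb EX=z^Nq_Na_1^Na_0^{M-N}\ge\ell^Ne^{N(3\kappa/4-o(1))}\ge\ell^Ne^{N\kappa/2}. \tag{8}$$

The *parent* of a variable is its left neighbor in its tight box. Let $\Omega^*\subset\Omega$ be the set on which the parent map has at most $\sqrt N$ cycles, and let $X^*$ be its volume.

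Under the measure weighted by $X$, the parents' half-links form a uniform sample without replacement from the $N(z-1)$ unmarked half-links. The mean number of cycles of length $k$ is thus at most $1/k$. Hence $\mathbb EX^*\ge\frac12\mathbb EX$ for large $N$.

**Lemma 8.** The intersection of $\Omega^*$ with any product of arcs of length at most $D/10$ has volume at most $\ell^Ne^{o(N)}$.

*Proof.* Lift the arcs to real intervals. Two packings in the product differ too little for two rods to cross. The smallest left gap of variable $i$ is therefore
$$g_i(y)=\min_{a,j}\,(y_i-y_j+c_{aij})-D,$$
with constants $c_{aij}$ that do not depend on the packing. On $\Omega$ we have $g_i\in[0,\ell]$.

Let $R(y)$ contain the smallest index of each cycle of the parent map. On the set where $R(y)=R$, consider
$$y\mapsto\big((g_i)_{i\notin R},(y_i)_{i\in R}\big).$$
This map is piecewise affine, with triangular Jacobian of determinant one.

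It is also injective. If $y$ and $y'$ have the same image and $j$ is the parent of $i\notin R$ in $y$, then $y_i-y_i'\le y_j-y_j'$. Following parents up to $R$ gives $y\le y'$, and symmetrically $y'\le y$.

The set thus has volume at most $\ell^{N-|R|}$. Sum over all $R$ with $|R|\le\sqrt N$. ∎

We next normalize the weights. Let $\tau\in\{0,1\}^p$ record the marks in a box, and let $\nu_1$ be the Bernoulli law of mean $1/z$. Put $b(\tau)=1-p/z$ if there is no mark, $b(\tau)=1/z$ if there is one, and $b(\tau)=0$ otherwise. Let $f_\tau$ be the uniform density $f_0$ on $A_0$, or $f_i$ on $A_i$, as appropriate. Define
$$W(\omega,\tau)=b(\tau)f_\tau(\omega)/\nu_1^{\otimes p}(\tau).$$
Then
$$X':=z^{-N}\sum_{\rm markings}\int dx\prod_aW(\omega_a,\tau_a)$$
is a deterministic multiple of $X$, and
$$\mathbb EX'=\frac{\mathbb P({\rm Bin}(M,p/z)=N)}{\mathbb P({\rm Bin}(Nz,1/z)=N)}=e^{o(N)}. \tag{9}$$

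Finally, divide the circle into $J=\lceil20/D\rceil$ equal arcs. Fix $\alpha\le1/20$, to be chosen in terms of $\kappa$. A pair $(x,y)$ is *near* if two adjacent arcs contain all but at most $\alpha N$ of the differences $u_i=y_i-x_i$. Otherwise the pair is *distant*.

### B. Distant pairs

We claim that distant pairs contribute at most $e^{o(N)}$ to $\mathbb EX'^2$. Discretize $u$ as in Section IV, on a grid that refines the $J$ arcs. Let $\rho$ be its empirical density.

Let $\theta(u)$ be the fraction of the variables at $u$ for which the two markings agree. Put
$$t=\theta-1/z,\qquad \Theta^2=\int\rho\,t^2 .$$
A profile $(\rho,\theta)$ has probability at most $\exp\{-N[K+\int\rho\,{\rm kl}(\theta\|1/z)]\}$.

The type of a half-link is $(u,\tau,\tau')$. The empirical law of the types is $\rho(u)\nu_{\theta(u)}(\tau,\tau')$, where $\nu_\theta$ gives the pairs $11,10,01,00$ the masses
$$\frac\theta z,\quad\frac{1-\theta}z,\quad\frac{1-\theta}z,\quad\frac{z-2+\theta}z .$$

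We apply Lemma 3 with $w=\int W(\omega,\tau)W(\omega+u,\tau')\,d\omega$ and
$$\nu'=\rho\,\nu_{\theta'},\qquad \theta'=\frac{1+7t}z .$$
This choice reduces the weight of the contacts common to both packings. The exponential rate is at most the supremum of
$$\Psi=-K+\int\rho\,\big[z\,{\rm KL}(\nu_\theta\|\nu_{\theta'})-{\rm kl}(\theta\|1/z)\big]+\frac zp\Big(\int w\,d\nu'^{\otimes p}-1\Big). \tag{10}$$

*The second term.* Using $\log x\le x-1$,
$$z\,{\rm KL}(\nu_\theta\|\nu_{\theta'})\le{\rm kl}(\theta\|\theta')+(\theta-\theta')^2\Big[\frac1{1-\theta'}+\frac1{z-2+\theta'}\Big].$$
The last summand is $(1+O(1/z))t^2$. Furthermore,
$${\rm kl}(\theta\|\theta')-{\rm kl}(\theta\|1/z)={\rm kl}(1/z\|\theta')-t\log(1+7t)+t\log\frac{1-\theta'}{1-1/z}.$$
On the right, the first summand is $O(t^2/z)$, the second is at most $-t^2\log8$, and the third is non-positive. Since $\log8>2$, the second term of (10) is at most $-\Theta^2$ for large $z$.

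*The third term.* Let $e(0)=-1/\sqrt{z-1}$ and $e(1)=\sqrt{z-1}$. The functions $1$ and $e$ form an orthonormal basis of $L^2(\nu_1)$, and
$$\nu'=\nu_1(\tau)\nu_1(\tau')\big[\rho(u)+\zeta(u)e(\tau)e(\tau')\big],\qquad \zeta=\frac{7\rho t}{z-1}.$$
In particular $\|\zeta\|_1=O(\Theta/z)$. For $Q\subset\{1,\dots,p\}$ put $W_Q=\sum_\tau b(\tau)f_\tau\prod_{i\in Q}e(\tau_i)$. Expanding the product gives
$$\int w\,d\nu'^{\otimes p}=\sum_Q\langle W_Q;\mu_1,\dots,\mu_p\rangle,$$
where $\mu_i=\zeta$ for $i\in Q$ and $\mu_i=\rho$ otherwise.

By Parseval's identity, $\sum_Q\|W_Q\|^2=\sum_\tau b(\tau)^2\|f_\tau\|^2/\nu_1^{\otimes p}(\tau)=O(1)$. The terms with $|Q|\ge2$ therefore add up to $O(\Theta^2/z^2)$.

For the other terms, let $\varphi=\ell^{-1}1_{[D,D+\ell]}$. Then $\|\varphi\|^2=O(z)$, and (5) with $\sigma_0=1$ gives $\sigma_\varphi^2=O(K/\log z)$. The indicator of $A_i$ agrees with $\ell\sum_{j\ne i}\varphi(\omega_i-\omega_j)$ outside a set of volume $O(\ell D)$. Thus
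$$\Big\|f_i-\frac1{p-1}\sum_{j\ne i}\varphi(\omega_i-\omega_j)\Big\|=O(\sqrt{\log z}). \tag{11}$$

Consider $Q=\{i\}$. The function $W_{\{i\}}$ has mean zero, and by (11)
$$W_{\{i\}}=\frac{\sqrt{z-1}}n\sum_{j\ne i}\big[\varphi(\omega_i-\omega_j)-1\big]+R_i,\qquad \|R_i\|=O\big(\sqrt{\log z/z}\big).$$
In the Fourier sum, the main part contributes $O(z^{-1}\|\zeta\|_1\|\varphi\|^2\sigma_\varphi)$ by the Cauchy–Schwarz inequality. The terms containing $R_i$ contribute $O(\|R_i\|\,\|\zeta\|_1\sqrt K)$, because every contributing frequency has a non-zero entry other than the $i$th. After multiplication by $z/p$, the total is
$$O\big(\Theta\sqrt{K/\log z}\big)=o(1)\,(K+\Theta^2).$$

Consider $Q=\emptyset$. We have $W_\emptyset=(1-p/z)f_0+z^{-1}\sum_if_i$. By (11) and inclusion–exclusion, (7) applies with
$$f=V-1_B+(1/n-\ell)(\varphi+\tilde\varphi-2),\qquad \|f\|=O(\sqrt D),\qquad \|R\|=O(D).$$
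Here $\|f*\rho\|\le\sqrt V\sigma+O(z^{-1/2}\sigma_\varphi)$, and $\lambda\sigma^2=O(K)$ by (6). It follows that
$$\frac zp\big(\langle W_\emptyset;\rho,\dots,\rho\rangle-1\big)\le\lambda\sigma^2+o(1)K.$$

Collecting the terms,
$$\Psi\le-K-\Theta^2+\lambda\sigma^2+o(1)(K+\Theta^2), \tag{12}$$
uniformly in the profile.

For a distant pair, $\rho$ puts mass at least $\alpha$ at distance at least $1/(2J)\ge D/41$ from any given point. Therefore
$$\sigma^2\le\iint\rho(u)\rho(u')\,(1-|u-u'|/2D)_+\,du\,du'\le1-\alpha/82 .$$
Since $\log(1/V)\sim\lambda$, (5) gives $K\ge(2-o(1))\lambda\sigma^2$ for $\sigma\le1/4$, and $K\ge(1-o(1))\lambda\sigma$ for $\sigma\ge1/4$. In both cases $\lambda\sigma^2\le(1-\alpha/400)K$ for large $z$. So (12) is non-positive, which proves the claim.

### C. Near pairs

Choose the two adjacent arcs, in one of $J$ ways, and merge them into a *bulk* cell. The other arcs are the remaining cells. A cell is *remote* if its center is at distance at least $3D$ from the center of the bulk. At most $125$ cells are not remote.

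Assign a cell with center $c_i$ to each variable, with at most $\alpha N$ variables outside the bulk and $\beta N$ in remote cells. The assignment is *feasible* for $x$ if some packing $y$ has every $y_i-x_i$ in the assigned cell.

A box *forbids* the assignment if it contains a remote variable $i$ and a bulk variable $j$ with
$$|\omega_i-\omega_j+c_i-c_j|\le0.9D .$$
In that case the two rods overlap in every such $y$, and the assignment is not feasible.

Apply Lemma 3 with $\nu'=\nu$, the types being (cell, mark). Every variable has exactly one mark, so the cell and the mark are independent under $\nu$. The box configuration therefore has density $W_\emptyset\ge(1-p/z)1_{A_0}$.

For uniform $\omega$, a given ordered pair of slots forbids the assignment with probability at least $1.8\beta(1-\alpha)D$. When it does, $|\omega_i-\omega_j|\ge2.1D$. The probability that, in addition, another pair forbids or lies within distance $D+\ell$ is $O(\beta D^2)$. So for large $z$ a box forbids with probability at least $1.7\,p(p-1)\beta D$.

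With (9), and since $J\le n$ for large $z$, we obtain
$$\mathbb E\,{\rm vol}\{x\in\Omega:\text{the assignment is feasible}\}\le e^{o(N)}e^{-1.7\beta nDN}\,\mathbb EX\le e^{o(N)}J^{-\beta N}\,\mathbb EX .$$

The sum of $J^{-\beta N}$ over all assignments is at most
$$\sum_{k\le\alpha N}\binom Nk126^k\le e^{N\kappa/4},$$
provided $\alpha$ is small enough in terms of $\kappa$. For each $x$ and each feasible assignment, Lemma 8 bounds the volume of the corresponding $y\in\Omega^*$. Near pairs thus contribute to $\mathbb EX^{*2}$ at most
$$e^{N\kappa/4+o(N)}\,\ell^N\,\mathbb EX\le(\mathbb EX)^2,$$
where we used (8).

Adding the distant pairs gives $\mathbb EX^{*2}\le e^{o(N)}(\mathbb EX^*)^2$. Hence $\mathbb P(X^*>0)\ge e^{-o(N)}$, and Lemma 2 yields $nD_{\rm GCP}\ge\log n-\kappa$ for all large $z$. Since $\kappa$ was arbitrary, Theorem 3 is proved. ∎

## VIII. Conclusions

The sequence liquid, ideal glass, close packing predicted in [1,2] holds for the model with random shifts, in every dimension, at all large connectivities. The glass occupies an interval of diameters of relative width $\Theta(1/\log z)$. At any connectivity, the two transitions are distinct provided $D_{\rm K}<D_0$.

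In one dimension, Theorem 3 decides between the two approximations of [1]. The delta approximation gives $nD_{\rm GCP}=\log n+o(1)$, which is correct. The Gaussian complexity of [1] vanishes at $nD=\log n+\frac12(1-\log2)+o(1)$, which is too large by a constant. The glass interval has width at least $1-\gamma_E-o(1)\approx0.42$ in the variable $nD$.

Several questions remain open. We have not shown that $S$ is the same along all subsequences, nor determined its form inside the glass phase. The additive constant in $\lambda_{\rm K}$ is unknown, as is the one in $\lambda_{\rm GCP}$ for $d\ge2$. For the latter, one would need a count of isostatic contact networks to replace the trees of Proposition 7.
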